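\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\idd}{i\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\iO}[1]{i\Theta_{#1}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[A direct proof of the approximation theorem]
{A direct proof of the approximation theorem with ideal sheaves on weakly pseudoconvex manifolds}
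\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a line bundle $L$ with a singular positive Hermitian metric $h$ on a weakly pseudoconvex manifold $X$.
We give a short proof of Watanabe's theorem that sections of $K_X\otimes L\otimes\II(h)$ over a sublevel set are limits of global ones.
The approximating section comes from one $\dbar$-equation on $X$ and satisfies an explicit estimate.
The same equation yields Watanabe's effective points separation and embedding statements under a volume condition on compact subvarieties.
Examples show that the original deduction of these two statements has a gap, and that their original hypothesis does not imply the volume condition.
Under that hypothesis alone, we prove them when $\dim X\le2$ or $L$ is semi-positive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a non-compact manifold, positivity of a line bundle first produces sections over relatively compact subsets, and a Runge-type theorem is needed to make them global.
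Let $(X,\varPsi)$ be a \textit{weakly pseudoconvex} manifold of dimension $n$.
This means that $\varPsi$ is a smooth plurisubharmonic exhaustion function, and we write $X_c=\{\varPsi<c\}$.
For adjoint bundles of positive line bundles, the Runge-type theorem goes back to Nakano, Kazama and Ohsawa (see \cite{Ohs83}).
Takayama \cite{Tak98} combined it with the method of Angehrn and Siu \cite{AS95} to embed $X$ into $\mathbb{P}^{2n+1}$.

Watanabe \cite{Wat24} took up the case of a singular positive metric, where $X$ need not be K\"ahler.
The result designated there as the key main theorem is the approximation theorem \cite[Theorem 1.1]{Wat24}.
We prove it in full, in the following quantitative form.

\begin{theorem}\label{main}
Let $(X,\varPsi)$ be weakly pseudoconvex and let $h$ be a singular positive Hermitian metric on a holomorphic line bundle $L$.
For any $a<c$ and any $f\in H^0(X_c,K_X\otimes L\otimes\II(h))$ with $\|f\|_{h,X_c}<+\infty$, there is $F\in H^0(X,K_X\otimes L\otimes\II(h))$ such that
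\begin{equation}\label{est}
\|F-f\|_{h,X_c}\le 13\,\|f\|_{h,X_c\setminus X_a}.
\end{equation}
Consequently, the image of the restriction map
\[
H^0(X,K_X\otimes L\otimes\II(h))\longrightarrow H^0(X_c,K_X\otimes L\otimes\II(h))
\]
is dense both for the $L^2$-norm and for uniform convergence on compact subsets.
\end{theorem}

Density for the norm concerns the sections of finite norm, as it must.
Density for compact convergence concerns all sections.

The proof in \cite{Wat24}, which the sequel \cite{Wat25} quotes, refines Demailly's approximation by the strong openness theorem and resolves its singularities.
It then builds a metric of Poincar\'e type with the same multiplier ideal, runs a duality argument with a sequence of weights, and sums a series over an exhaustion.
None of these steps is needed.
We keep only two of its classical inputs, Theorems \ref{reg} and \ref{L2} below, and argue as follows.
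\begin{itemize}
\item Cut $f$ off across the shell $X_c\setminus X_a$.
\item Correct the result on all of $X$, using the weight $\exp((\varPsi-a)/(c-a))$. However thin the shell is, this weight is at most $e$ on $X_c$, and its Hessian controls the gradient of the cut-off function.
\end{itemize}
The whole proof is in Section \ref{sec:approx}.

The remaining sections treat the applications made in \cite{Wat24}.
Put $E_+(h)=\bigcup_kV(\II(h^k))$.
As in \cite{Wat25}, an embedding is an injective holomorphic immersion.

\begin{theorem}\label{embed}
Let $X$ be connected, non-compact and weakly pseudoconvex, and let $\iO{h}\ge\omega$ for a Hermitian metric $\omega$.
Suppose that $C>0$ satisfies
\begin{equation}\tag{V}\label{V}
\int_Y\Bigl(\frac{C\omega}{2\pi}\Bigr)^{\dim Y}\ge1
\end{equation}
for every compact subvariety $Y\not\subset E_+(h)$ of positive dimension.
Let $m$ be a positive integer.
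\begin{itemize}
\item[$(a)$] If $m>C(n-1)(n+2r-2)/2$, then $H^0(X,K_X\otimes L^{m}\otimes\II(h^m))$ separates any $r$ distinct points of $X\setminus E_+(h)$.
\item[$(b)$] If $m>C(n-1)(n+2)/2$, $\ell\ge1$ and $p\ge0$, then suitable $2n+2$ global sections of $(K_X\otimes L^{m})^{n+1+\ell}\otimes L^{p}\otimes\II(h^{m+p})$ embed every open subset of $X\setminus E_+(h)$ into $\mathbb{P}^{2n+1}$.
\end{itemize}
\end{theorem}

\begin{remark}[What is not proved]
These conclusions contain those of \cite[Theorem 1.2]{Wat24}, but the hypothesis is different.
In place of \eqref{V}, that theorem assumes $C\omega\ge\iO{h_0}$ for some smooth metric $h_0$ on $L$.
This implies \eqref{V} if $n\le2$, if $L$ is semi-positive, and more generally if each $L|_Y$ has volume at least $1$ (Proposition \ref{compare}).
In general it does not (Example \ref{small}), and in the remaining cases we neither prove nor disprove \cite[Theorem 1.2]{Wat24}.
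The argument in \cite{Wat24} does not settle them either, since its central step also yields \cite[Theorem 1.5]{Wat24}, which is false (Example \ref{hirz}).
\end{remark}

The individual devices used here are known.
Correcting a cut-off section by an $L^2$-estimate is H\"ormander's method \cite{Hor90}; for its use in $L^2$-density problems see \cite{CFW24,XY26}.
Bounded weights with large Hessian are familiar from work of Catlin and Sibony.
Complete K\"ahler metrics off analytic sets are due to Demailly \cite{Dem82}, and they are combined with Theorem \ref{reg} in the K\"ahler case in \cite{Mat22,MZ20}.
Theorem \ref{embed} follows the induction of \cite{AS95} (see also \cite{Kol97}).
From \cite{Tak98} we take the idea that non-compact subvarieties have infinite volume, and the passage from separation to embedding.
We shorten the induction by counting sections with Tian's peak sections \cite{Tia90}, so that nothing has to be extended from a subvariety, and by working with one component at a time, which replaces the concentration method.
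We do not try to improve the numerical bounds; for the projective case see \cite{Han26,OAI26}.

\section{Singular Hermitian metrics and quoted results}

In a local frame we write $h=e^{-\varphi}$ and $\iO{h}=\idd\varphi$.
The metric is \textit{singular positive} if $\iO{h}\ge\omega$ as currents for some Hermitian metric $\omega$.
The germs $u$ with $|u|^2e^{-\varphi}$ locally integrable then form the coherent ideal sheaf $\II(h)$.
For an $L$-valued $(n,0)$-form $f$ and an open set $U$, put
\[
|f|_h^2=i^{n^2}f\wedge\bar f\,e^{-\varphi},\qquad
\|f\|_{h,U}^2=\int_U|f|^2_h,\qquad
\HH(U,h)=H^0(U,K_X\otimes L\otimes\II(h)).
\]
Since $h$ is locally bounded below, $L^2$-convergence of holomorphic sections implies compact convergence.
Subvarieties are closed, reduced and irreducible.
Each $X_b$ is weakly pseudoconvex, with exhaustion $-\log(b-\varPsi)$.
If $\varPsi$ is allowed the value $-\infty$, compose it with a smooth convex function that is constant near $-\infty$ and is the identity on $[a-1,+\infty)$.
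We may thus take $\varPsi$ real-valued.

For a nowhere dense analytic set $Z$, let $\lambda_Z\le-1$ be a quasi-plurisubharmonic function which is smooth off $Z$ and locally equal to $\log\sum|g_j|^2+O(1)$, where the $g_j$ generate the ideal of $Z$.
It is obtained by patching the sums $\sum|g_j|^2$ with a partition of unity \cite[Proposition 1.4]{Dem82}.
On a relatively compact set, $\idd\lambda_Z\ge-A\omega$ for some constant $A$.

\begin{theorem}[{\cite[Theorem 2.3]{DPS01}, \cite[Theorem 2.9]{Mat22}}]\label{reg}
Let $\iO{h}\ge\omega$ on a complex manifold $X$, and let $U\Subset X$ be open.
There are singular metrics $h_\nu$ on $L|_U$, increasing to $h$, such that $h_\nu$ is smooth off a nowhere dense analytic set $Z_\nu$, $\II(h_\nu)=\II(h)$, and $\iO{h_\nu}\ge(1-\varepsilon_\nu)\omega$ with $\varepsilon_\nu\to0$.
\end{theorem}

In the construction of \cite{DPS01}, $Z_\nu$ is the zero set of the local Bergman kernels of a power of $h$, so $Z_\nu\subset E_+(h)$.
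Neither this inclusion nor the equality of ideals is used for Theorem \ref{main}.

\begin{theorem}[{\cite{Dem82}, \cite[Chapter VIII, Theorem 6.1]{Dem-book}}]\label{L2}
Let $M$ be an $n$-dimensional manifold admitting a complete K\"ahler metric, and let $(L,g)$ be a smooth Hermitian line bundle on $M$ with $\gamma=\iO{g}>0$.
For every $\dbar$-closed $L$-valued $(n,1)$-form $v$ with $\int_M|v|^2_{g,\gamma}dV_\gamma<+\infty$, there is $u$ with $\dbar u=v$ and $\|u\|^2_{g,M}\le\int_M|v|^2_{g,\gamma}dV_\gamma$.
\end{theorem}

\section{Approximation theorem for sections with multiplier ideal sheaves}\label{sec:approx}

\subsection{Completeness and correction of cut-off sections}

\begin{proposition}\label{cut}
Let $X$ be weakly pseudoconvex and $\iO{h}\ge\omega$.
Let $f$ be a holomorphic section of $K_X\otimes L$ on an open set $U$, and let $\theta\in\mathcal{C}^\infty_c(U)$.
If $I=\int_U|\dbar\theta|_\omega^2|f|_h^2$ is finite, then there is $F\in H^0(X,K_X\otimes L)$ with $\|F-\theta f\|^2_{h,X}\le2I$.
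\end{proposition}

\begin{proof}
Fix $b$ and apply Theorem \ref{reg} on $X_{b+1}$, with all $\varepsilon_\nu\le1/2$.
On $M=X_b\setminus Z_\nu$, the functions $\rho_1=-\log(-\lambda_{Z_\nu})$ and $\rho_2=-\log(b-\varPsi)$ satisfy
\[
\idd\rho_1\ge i\partial\rho_1\wedge\dbar\rho_1-A\omega,\qquad
\idd\rho_2\ge i\partial\rho_2\wedge\dbar\rho_2 .
\]
So for small $\delta>0$, the form $\iO{h_\nu}+\delta\,\idd(\rho_1+\rho_2)$ is a K\"ahler metric on $M$.
It is complete, because the exhaustion function $\rho_2-\rho_1$ of $M$ has bounded gradient.

Since $h_\nu\le h$ and $\iO{h_\nu}\ge\omega/2$, Theorem \ref{L2} gives $u_\nu$ on $M$ with $\dbar u_\nu=\dbar\theta\wedge f$ and $\|u_\nu\|^2_{h_\nu,M}\le2I$.
As $h_\nu\ge h_1$, the holomorphic sections $\theta f-u_\nu$ are bounded in $L^2_{loc}(X_b)$.
Hence they extend across $Z_\nu$, and by Montel's theorem a subsequence converges compactly to a section $F_b$ on $X_b$.
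Fatou's lemma gives $\|F_b-\theta f\|^2_{h,X_b}\le2I$.
Now let $b\to+\infty$ and use Montel's theorem and Fatou's lemma again.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $\iO{h}\ge\omega$ and $t=(\varPsi-a)/(c-a)$.
Choose a smooth $\chi:\mathbb{R}\to[0,1]$ with $\chi=1$ on $(-\infty,0]$, $\chi=0$ near $[1,+\infty)$ and $|\chi'|\le2$.
Then $\theta=\chi(t)$ has compact support in $X_c$ and equals $1$ on $X_a$.
The metric $\widetilde h=h\exp(-e^t)$ satisfies
\[
\iO{\widetilde h}\ge\gamma:=\omega+e^t\,i\partial t\wedge\dbar t,
\qquad\text{and}\qquad
|\dbar\theta|^2_\gamma\le\chi'(t)^2e^{-t}\le4 .
\]
Proposition \ref{cut}, applied to $\widetilde h\le h$ and $\gamma$, gives a global section $F$ with
\[
\|F-\theta f\|^2_{\widetilde h,X}\le8\,\|f\|^2_{h,X_c\setminus X_a}.
\]
In particular $F\in\HH(X,h)$.
On $X_c$ we have $t<1$, and so $h\le e^e\,\widetilde h\le16\,\widetilde h$.
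Therefore
\[
\|F-f\|_{h,X_c}\le4\|F-\theta f\|_{\widetilde h,X}+\|(1-\theta)f\|_{h,X_c}
\le(4\sqrt8+1)\|f\|_{h,X_c\setminus X_a},
\]
which proves \eqref{est}.
The right-hand side tends to $0$ as $a\to c$, which gives density for the $L^2$-norm.

Finally, let $f\in\HH(X_c,h)$ be arbitrary and let $K\subset X_c$ be compact.
Choose $c'<c$ with $K\subset X_{c'}$.
Then $f$ has finite norm on $X_{c'}$, so it is an $L^2$-limit of global sections there, and hence a uniform limit of them on $K$.
\end{proof}

For later use we record the case of Proposition \ref{cut} in which $\theta$ has small support and equals $1$ near a point.

\begin{corollary}\label{jet}
Let $X$ be weakly pseudoconvex and $h$ singular positive, with $\II(h)$ trivial on a punctured neighborhood of $x$.
For every germ $f$ of a section of $K_X\otimes L$ at $x$, there is a global section $F$ with $F-f\in\II(h)_x$ and $F\in\II(h)_y$ for all $y\ne x$. \qed
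\end{corollary}

\section{Non-vanishing theorem and volumes on subvarieties}

Let $|\cdot|_k$ be the pointwise norm on $K_X\otimes L^k$ defined by $\omega$ and the $k$-th power of the metric on $L$ under consideration.

\begin{theorem}\label{count}
Let $X$ be weakly pseudoconvex, and let $h$ be singular positive and smooth off an analytic set $Z$.
Let $W\not\subset Z$ be a subvariety of dimension $d\ge1$, and let $N_k(W)$ be the dimension of the space of restrictions to $W$ of elements of $\HH(X,h^k)$.
Then
\[
\liminf_{k\to+\infty}\frac{d!\,N_k(W)}{k^d}\ge\int_{W\setminus Z}\Bigl(\frac{\iO{h}}{2\pi}\Bigr)^d .
\]
If $W$ is non-compact, the left-hand side is $+\infty$.
\end{theorem}

\begin{proof}
Fix a non-empty open set $W'\Subset W_{reg}\setminus Z$ and put $\mu=(\iO{h}/2\pi)^d/d!$.
For $y\in W'$, let $B_k(y)$ be the supremum of $|s(y)|_k^2$ over all $s\in\HH(X,h^k)$ with $\int_{W'}|s|_k^2\,\mu\le1$.
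Expanding in an orthonormal basis gives $N_k(W)\ge\int_{W'}B_k\,\mu$.
By Fatou's lemma, it suffices to show that $\liminf B_k(y)/k^d\ge1$ for each $y$.

Choose coordinates $z$ centered at $y$ and a frame $\xi$ of $L$ with $|\xi|_h^2=e^{-|z|^2+O(|z|^3)}$.
Put $f_k=dz_1\wedge\dots\wedge dz_n\otimes\xi^k$, and let $\theta$ have small support and equal $1$ near $y$.
Outside any fixed neighborhood of $y$, the norm $|f_k|_k$ is exponentially small in $k$ on the support of $\theta$.
So Proposition \ref{cut} gives $F_k\in\HH(X,h^k)$ with $\|F_k-\theta f_k\|_{h^k,X}$ exponentially small.

On coordinate balls of radius $1/k$ centered on $W'$, the metric $h^k$ varies by a bounded factor.
Apply the mean value inequality on these balls, to $F_k-f_k$ near $y$ and to $F_k$ elsewhere.
It shows that $\sup_{W'}|F_k-\theta f_k|_k$ is exponentially small.
Since $\pi^{-d}\int_{\mathbb{C}^d}e^{-k|z|^2}=k^{-d}$, we obtain
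\[
B_k(y)\ge(1+o(1))\,\frac{|f_k(y)|^2_k}{\int_{W'}|\theta f_k|_k^2\,\mu}=(1+o(1))\,k^d .
\]

If $W$ is non-compact, then $\varPsi|_W$ is not constant.
Replacing $h$ by $h\exp(-Ae^{\varPsi})$ leaves $N_k(W)$ unchanged and adds at least $Ae^\varPsi i\partial\varPsi\wedge\dbar\varPsi$ to the curvature.
The integral then tends to $+\infty$ with $A$.
\end{proof}

\section{Points separation theorem}

\subsection{Logarithmic singularities}

For a quasi-plurisubharmonic function $\psi$, let $\alpha_x(\psi)$ be the infimum of all $\alpha>0$ such that $e^{-\psi/\alpha}$ is integrable near $x$.
We use the semicontinuity theorem of Demailly and Koll\'ar \cite[Theorem 0.2]{DK01} in the following form.
If $\psi_j\to\psi$ in $L^1_{loc}$, the forms $\idd\psi_j$ have a common smooth lower bound, and $y_j\to x$, then
\begin{equation}\label{DK}
\alpha_x(\psi)\ge\limsup_j\alpha_{y_j}(\psi_j).
\end{equation}

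Say that $\psi$ has \textit{logarithmic singularities} if locally $\psi=\sum_lc_l\log\sum_j|g_{lj}|^2+O(1)$, with finite sums, $c_l\ge0$ and $g_{lj}$ holomorphic.
Take a local log resolution $\pi$ of the ideals $(g_{lj})_j$.
For each of its divisors $E$, put $\ord_E\psi=\sum_lc_l\min_j\ord_Eg_{lj}$ and $a_E=1+\ord_E\operatorname{Jac}\pi$.
A change of variables gives
\begin{equation}\label{res}
\alpha_x(\psi)=\max\{\ord_E\psi/a_E\mid x\in\pi(E)\}\qquad(\max\emptyset=0),
\end{equation}
and shows that $e^{-\psi}$ is non-integrable near $x$ exactly when $\alpha_x(\psi)\ge1$.

\begin{lemma}\label{local}
Let $\psi$ have logarithmic singularities.
Let $W\ni x$ be an analytic set of pure dimension $d$ whose germ at $x$ is a union of irreducible components of $\{\alpha(\psi)\ge1\}$.
\begin{itemize}
\item[$(i)$] We have $\alpha_x(\psi+\delta\lambda_W)>1$ for every $\delta>0$.
\item[$(ii)$] Let $q\in\mathbb{N}$ and $q\beta>d\ge1$, and let $\varepsilon>0$ be small.
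There are smooth points $y$ of $W$ arbitrarily close to $x$ with the following property.
If $s$ is holomorphic near $y$ and $s|_W$ vanishes to order at least $q$ at $y$, then $e^{-(1-\varepsilon)\psi}(|s|^2+e^{\lambda_W})^{-\beta}$ is not integrable near $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi$ resolve both $\psi$ and $\lambda_W$.
By \eqref{res}, some $E$ with $\ord_E\psi\ge a_E$ maps onto a local component of $W$ through $x$.
Since $\ord_E\lambda_W>0$, we get $(i)$.

For $(ii)$, take a general point of $E$.
No other divisor passes through it, its image $y$ is a smooth point of $W$, and $E\to W$ is a submersion there.
Such images $y$ accumulate at $x$.
Choose coordinates $(z',z'')$ at $y$ with $W=\{z''=0\}$, and coordinates $w$ upstairs with $E=\{w_n=0\}$ and $w':=(w_1,\dots,w_d)=z'\circ\pi$.
Then $z''\circ\pi=O(|w_n|)$.
Hence $|s|^2+e^{\lambda_W}=O(|w'|^{2q})$ on the region $R=\{|w_n|<|w'|^q\}$.
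Up to positive constants, the integral in question is at least
\[
\int_R|w_n|^{2\varepsilon a_E-2}|w'|^{-2q\beta}\,dV(w)\asymp\int|w'|^{-2q(\beta-\varepsilon a_E)}\,dV(w').
\]
This diverges at $0\in\mathbb{C}^d$ as soon as $q(\beta-\varepsilon a_E)\ge d$.
\end{proof}

\subsection{Singular Hermitian metrics with an isolated pole}

\begin{theorem}\label{sep}
Let $X$ be connected and weakly pseudoconvex, let $\iO{h}\ge\omega$, and let $S\subset X\setminus E_+(h)$ consist of $r$ points.
Let $t_1,\dots,t_n$ be positive numbers with $\sum t_d<1$.
Suppose that $\int_Y(\omega/2\pi)^d\ge r(d/t_d)^d$ for every compact subvariety $Y$ of dimension $d\ge1$ meeting $S$.
Then $\HH(X,h)$ separates $S$, that is, its sections take arbitrary values on $S$.
\end{theorem}

\begin{proof}
Fix $c$ such that $S$ lies in one connected component of $X_c$.
We ignore the components of sublevel sets that miss $S$.
By Theorem \ref{main} it suffices that $\HH(X_c,h)$ separate $S$, since a dense subspace of $\mathbb{C}^r$ is all of $\mathbb{C}^r$.
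By induction on $r$, it suffices to find an element of $\HH(X_c,h)$ that is non-zero at exactly one point of $S$.
We work on a sublevel set $X_b$ with $b>c$.

\smallskip
\noindent\textit{Step 1. Setting.}
By Theorem \ref{reg} we may assume that $h$ is smooth off an analytic set $Z$ disjoint from $S$.
Write $h=h_0e^{-\varphi}$ with $h_0$ smooth, and put $g=h_0e^{-(1+\eta)\varphi}$ and $T=\iO{g}$ for a small $\eta>0$.
Both changes cost an arbitrarily small fraction of $\omega$, which we absorb by enlarging the $t_d$ slightly.
Theorem \ref{count}, applied to $(X_b,g)$, then gives
\begin{equation}\label{many}
\liminf_{k\to+\infty}d!\,N_k(W)/k^d>r(d/t_d)^d
\end{equation}
for every subvariety $W$ of $X_b$ of dimension $d\ge1$ meeting $S$, compact or not.

Let $\PP(t)$ be the set of $\psi\in L^1_{loc}$ that have logarithmic singularities off $Z$ and satisfy
\[
tT+\idd\psi\ge0,\qquad e^{\psi/(t\eta)}\in L^1_{loc}.
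\]
These sets increase with $t$, and $u\PP(t)=\PP(ut)$.
By convexity of the exponential, $\PP(t)+\PP(t')\subset\PP(t+t')$.
For $\psi\in\PP(1)$, the set $N(\psi)=V(\II(ge^{-\psi}))$ is analytic, and off $Z$ it equals $\{\alpha(\psi)\ge1\}$.
For $0\le d<n$ consider the following statement.

\smallskip
\noindent\textbf{Statement $\mathbf{A}_d$.}
For some $b>c$ and $t<t_{d+1}+\dots+t_n$, there is $\psi\in\PP(t)$ on $X_b$ such that $\min_{x\in S}\alpha_x(\psi)=1$, and $N(\psi)$ has dimension at most $d$ at each point of $S'=\{x\in S\mid\alpha_x(\psi)=1\}$.

\smallskip
\noindent\textit{Step 2. Reduction to one component.}
Assume $\mathbf{A}_d$.
Take a minimal family $W,W_1,\dots,W_l$ of irreducible components of $N(\psi)$ covering $S'$.
On a slightly smaller sublevel set, $\lambda_W$ and the $\lambda_{W_j}$ lie in $\PP(A)$ for some $A$.
The new weights are considered there, while $W$ and the sections below are taken on $X_b$.

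Add $\delta\sum_j\lambda_{W_j}$ to $\psi$, with $\delta$ so small that the bound on $t$ persists.
By Lemma \ref{local}$(i)$, this removes from $S'$ the points on $\bigcup W_j$.
By minimality some points remain, and near them $\psi$ changes by a bounded function.
So we may assume that $S'\subset W$.
Renaming $\dim W$ as $d$ only weakens the bound on $t$.
If $d=0$, then $\mathbf{A}_0$ holds.
Otherwise the next step proves $\mathbf{A}_{d-1}$.

\smallskip
\noindent\textit{Step 3. Lowering the dimension.}
This step also starts the induction, with $d=n$, $W=X_b$, $\psi=0$, $S'=S$ and $e^{\lambda_W}=0$.
In that case the conclusion of Lemma \ref{local}$(ii)$ holds at every $y$, because $q\beta>n$.

By \eqref{many} there are $0<\tau<t_d$ and $\sigma>d/\tau$ such that $N_k(W)>r\binom{q+d-1}{d}$ for all large $k$, where $q=\lceil\sigma k\rceil$.
Let $V\subset\HH(X_b,g^k)$ be a subspace of dimension $r\binom{q+d-1}{d}+1$ that restricts injectively to $W$.
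For $s\in V\setminus\{0\}$, put
\[
\phi_s=\frac{\tau}{k}\log\bigl(|s|_k^2+e^{\lambda_W}\bigr).
\]
Both $\idd\log|s|^2_k$ and $\idd\lambda_W$ are at least $-(k+A)T$ for some $A$ independent of $k$, and $|s|_k^2\in L^1_{loc}$.
Hence $\phi_s\in\PP(\tau(1+A/k))$ when $k\eta\ge1$.
Fix such a large $k$ with $\tau(1+A/k)<t_d$.

Take $\varepsilon>0$ so small that $\alpha((1-\varepsilon)\psi)>1$ on $S\setminus S'$ and that Lemma \ref{local}$(ii)$ applies, with $\beta=\tau/k$, at each $x\in S'$.
Choose points $y_{x,j}\to x$ as in that lemma.
By the dimension count, there is $s_j$ in the unit sphere of $V$ such that $s_j|_W$ vanishes to order at least $q$ at $y_{x,j}$ for every $x\in S'$.
Pass to a subsequence with $s_j\to s\neq0$, so that $\phi_{s_j}\to\phi_s$ in $L^1_{loc}$ near $S'$.
The lemma and \eqref{DK} give
\[
\alpha_x((1-\varepsilon)\psi+\phi_s)\ge1>\alpha_x((1-\varepsilon)\psi)\qquad(x\in S').
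\]
By \eqref{res}, $\alpha_x((1-\varepsilon)\psi+u\phi_s)$ is continuous in $u\ge0$.
So for some $u\in(0,1]$, the function $\psi'=(1-\varepsilon)\psi+u\phi_s$ has $\min_{x\in S'}\alpha_x(\psi')=1$.
On $S\setminus S'$ we still have $\alpha(\psi')>1$.
Near $S'$ the function $e^{-(1-\varepsilon)\psi}$ is integrable, so there $N(\psi')\subset W\cap\{s=0\}$.
This set has dimension less than $d$.
Thus $\psi'$ satisfies $\mathbf{A}_{d-1}$.

\smallskip
\noindent\textit{Step 4. Conclusion.}
After at most $n$ rounds we reach $\mathbf{A}_0$.
The metric $ge^{-\psi}$ then has curvature at least $(1-t)T$ with $t<1$.
Moreover $S\subset N(\psi)$, and some $x\in S$ is isolated in $N(\psi)$.
Corollary \ref{jet} gives a section $F$ on $X_c$ with $F(x)\ne0$ which lies in $\II(ge^{-\psi})$ at all other points.
In particular $F$ vanishes on $S\setminus\{x\}$.
Separating the cases $\psi\le-\eta\varphi$ and $\psi>-\eta\varphi$, in the manner of \cite{DPS01}, we find
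\[
e^{-\varphi}\le e^{-(1+\eta)\varphi-\psi}+e^{\psi/\eta}.
\]
The last term is locally integrable because $\psi\in\PP(1)$.
So $\II(ge^{-\psi})\subset\II(h)$.
As $h$ is smooth near $x$, we conclude that $F\in\HH(X_c,h)$.
\end{proof}

\section{Global embedding, bigness and the volume condition}

\subsection{Proof of Theorem \ref{embed}}

\begin{proof}
$(a)$ Apply Theorem \ref{sep} to $(L^m,h^m,m\omega)$, with $t_d=C(d+r-1)/m$ for $d<n$ and $t_n$ small.
The assumption on $m$ says that $t_1+\dots+t_{n-1}<1$.
There is no compact subvariety of dimension $n$.
For $d<n$, the required bound follows from \eqref{V} and Bernoulli's inequality $(d+r-1)^d\ge rd^d$.

$(b)$ By $(a)$, the sections of $M=K_X\otimes L^m$ separate pairs of points outside $E_+(h)$.
Fix $x\notin E_+(h)$.
The sections of $M$ vanishing at $x$ have a common zero set contained in $\{x\}\cup E_+(h)$.
A component of this set through $x$ lies in no $V(\II(h^k))$, so by Baire's theorem it is the point $x$.
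Hence finitely many of these sections $s_j$ have $x$ as an isolated common zero.

For $\ell\ge0$, the metric $h^{m+p}(\sum|s_j|^2)^{-(n+\ell)}$ on $L^{m+p}\otimes M^{n+\ell}$ is singular positive.
Its multiplier ideal lies in $\II(h^{m+p})$, is trivial on a punctured neighborhood of $x$, and lies in $\mathfrak{m}_x^{\ell+1}$ at $x$.
By Corollary \ref{jet}, the Fr\'echet space
\[
\VV_\ell=H^0\bigl(X,M^{n+1+\ell}\otimes L^p\otimes\II(h^{m+p})\bigr)
\]
generates $\ell$-jets at $x$.
For $\ell\ge1$ it contains $\VV_{\ell-1}\cdot H^0(X,M)$, so it also separates pairs of points outside $E_+(h)$.

We finish with Whitney's argument.
Let $U_1\subset X$ be the open set where $\VV_\ell$ generates $1$-jets, and let $U_2\subset X\times X$ be the open set of pairs that it separates.
A tuple in $\VV_\ell^{2n+2}$ has a matrix of $1$-jets at each point of $U_1$, and a matrix of values at each point of $U_2$.
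Failure of maximal rank has codimension $n+2>\dim U_1$ in the first case, and $2n+1>\dim U_2$ in the second.

For a compact set $Q\subset U_i$, the tuples of maximal rank on $Q$ form an open set.
This set is also dense.
Indeed, any tuple lies in $V^{2n+2}$ for a finite-dimensional $V\subset\VV_\ell$ that surjects onto the jets or values near $Q$, and by the codimension count the bad tuples have measure zero in $V^{2n+2}$.
By Baire's theorem, some tuple has maximal rank on all of $U_1$ and $U_2$.
It defines the required embedding.
\end{proof}

The first assertion of \cite[Theorem 1.7]{Wat24} needs no volume condition.

\begin{corollary}
If $X$ is connected and weakly pseudoconvex and $h$ is singular positive, then $K_X\otimes L^m$ is big and singular semi-positive for all large $m$.
\end{corollary}

\begin{proof}
Take coordinates $z$ centered at some $x\notin E_+(h)$, and a cut-off function $\theta$ equal to $1$ near $x$.
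For large $m$, the metric $h^m\exp(-(n+1)\theta\log|z|^2)$ is singular positive.
By Corollary \ref{jet}, finitely many global sections $F_j$ of $K_X\otimes L^m$ generate $1$-jets at $x$.
They define a map of rank $n$ at $x$, and the singular semi-positive metric $1/\sum|F_j|^2$.
\end{proof}

\subsection{The volume condition}

\begin{proposition}\label{compare}
Let $X$ be weakly pseudoconvex, with $\iO{h}\ge\omega$ and $C\omega\ge\iO{h_0}$ for a smooth metric $h_0$ on $L$.
Let $Y\not\subset E_+(h)$ be a compact subvariety of dimension $d\ge1$, with desingularization $\widetilde Y$.
Then the volume $v=\limsup d!\,k^{-d}h^0(\widetilde Y,K_X\otimes L^k)$ of $L|_Y$ satisfies
\[
0<v\le\int_Y(C\omega/2\pi)^d.
\]
If $d=1$ or $L$ is semi-positive, then $v\ge1$.
\end{proposition}

\begin{proof}
Theorems \ref{reg} and \ref{count}, on a sublevel set containing $Y$, give $v>0$.
The weak Morse inequality \cite{Dem85} bounds $v$ by the integral of $(\iO{h_0}/2\pi)^d$ over the part of $\widetilde Y$ where $\iO{h_0}>0$.
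On that part, $(\iO{h_0})^d\le(C\omega)^d$.
If $d=1$, or by \cite{Dem85} if $L$ is semi-positive, the higher cohomology has dimension $o(k^d)$.
By Riemann--Roch, $v$ is then the integer $L^d\cdot Y$.
\end{proof}

Thus \cite[Theorem 1.2]{Wat24} holds as stated when $n\le2$ or $L$ is semi-positive.
The case $h=h_0$, $C=1$ is Takayama's embedding theorem.

In general $v$ is not an integer.
In \cite[Lemma 6.4]{Wat24} a volume is made integral by passing to a power $L^{m_c}$, but the resulting vanishing orders are then used as if they had been obtained for $L$.
The next example shows that the conclusion drawn from this is false.

\begin{example}\label{hirz}
Let $Y$ be the Hirzebruch surface with a section $D$ of self-intersection $-3$ and fiber $F$.
The bundle $L=D+F$ is the sum of the ample class $\frac14D+F$ and $\frac34D$.
So it has a singular positive metric that is smooth off $D$.
Pull this metric back to $X=Y\times\mathbb{C}$ and multiply it by $e^{-|w|^2}$, where $w$ is the coordinate on $\mathbb{C}$, and take $\varPsi=|w|^2$.
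Compact subvarieties of $X$ have dimension at most $2$, so \cite[Theorem 1.5]{Wat24} would give a non-zero section of $K_X\otimes L^4$ on $X_1$.
There is none, since $K_Y+4L=2D-F$ has intersection number $-1$ with the nef class $D+3F$.
\end{example}

The constant $C$ does not restore a lower bound for the volumes.

\begin{example}\label{small}
On the square of an elliptic curve, let $F_{u,v}$ be the class of a fiber of $(z_1,z_2)\mapsto uz_1+vz_2$.
For an integer $a\ge1$, put $\delta=a^2+2$ and
\[
H=3(F_{1,0}+F_{0,1}),\qquad H_1=3(F_{a,1}+F_{1,0}),\qquad H_2=3(F_{1,-a}+F_{0,1}).
\]
These classes differ by automorphisms, so each is very ample with square $18$.
Moreover $H_1+H_2\equiv\delta H$.
Blow up the $18$ base points of a general pencil in $|H_2|$, with total exceptional divisor $D$.
The class $18H_1-D$ is a sum of $18$ nef classes, and $tH_1-D$ is ample for $t>18$ by Nakai's criterion.

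Pull the pencil back by a map $\mathbb{P}^1\to\mathbb{P}^1$ of degree $\delta$ whose branch values correspond to smooth fibers.
We obtain a smooth fibered surface $Y$ with fiber $F$, on which $H_2-D\equiv\delta F$.
The line bundle $L=H-F$ satisfies $\delta L\equiv H_1+D$, so its volume is $18/\delta$.
Put $P=(19H_1-D)/(19\delta)$.
Then $P$ is ample, $L-P$ is numerically a positive multiple of $D$, and $400P-L\equiv(399H_1-\frac{419}{19}D)/\delta$ is ample.

Hence for a K\"ahler form $\omega\in2\pi c_1(P)$, the bundle $L$ has a metric $h$, smooth off $D$, with $\iO{h}\ge\omega$.
It also has a smooth metric $h_0$ with $\iO{h_0}\le400\,\omega$.
Passing to $Y\times\mathbb{C}$ as above, we see that the hypothesis of \cite[Theorem 1.2]{Wat24} holds with $C=400$ for every $a$.
However, $\int_Y(\omega/2\pi)^2=P^2<18/\delta$, so \eqref{V} fails for large $a$.
This is not a counterexample to the conclusion of that theorem.
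It shows that the hypothesis does not supply the volume bound on which the induction of Angehrn and Siu depends.
\end{example}

\end{document}
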